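\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,bm}

\begin{document}

\title{Singularities of the equation of state of a spin-polarized Fermi liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The energy of the normal phase of a strongly interacting Fermi gas is usually fitted by a polynomial in the polarization $p$. We derive singular terms that Fermi liquid theory adds to this form. The leading logarithms at $p\to0$ and $p\to1$ are obtained to all orders in the interaction, in terms of the Landau parameters and of the polaron energy and mass. We also find that the energy is singular inside the normal phase, at a polarization independent of the coupling: it contains a one-sided $13/2$ power at $p=(9-4\sqrt2)/7$, whose amplitude we give in closed form. Higher-order diagrams are singular at a dense set of polarizations.
\end{abstract}

\maketitle

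Landau's theory expresses the linear response of a normal Fermi system through a few parameters. Cold atoms probe it far beyond linear response, because their polarization $p=(n_1-n_2)/(n_1+n_2)$ can be raised to one. Nascimb\`ene \emph{et al.} \cite{nasc} measured the equation of state of the polarized normal phase, computed it by fixed-node Monte Carlo, and described both by
\begin{equation}\label{quad}
E(p)=\tfrac35NE_F\left(\xi_N+\tfrac59\widetilde\chi^{-1}p^2+\ldots\right).
\end{equation}
At unitarity they found $\widetilde\chi=0.54$ and $F_0^a=1.1$, with $m^*=1.13\,m$. The unitary gas is normal only for $p\gtrsim0.4$, so these values rest on a smooth extrapolation. Here we ask what Fermi liquid theory itself implies about the smoothness of $E(p)$.

The energy is known in closed form to second order in the scattering length $a$, where it has logarithms at $p=0$ and $p=1$ and is analytic in between \cite{kanno}. The third order has been computed numerically \cite{third}. The $p^4\ln p$ term, a relative of the $T^3\ln T$ specific heat \cite{pethick}, has been much studied \cite{bkv,kaiser,how}. The closest work is that of Maslov and Chubukov \cite{maslov}, who organized its higher orders into rings of particle-hole pairs. Its Cooper-channel renormalization \cite{cooper} and its sign are still discussed \cite{debate}. Near $p=1$, Mora and Chevy \cite{mora} obtained the energy through order $x^2$, with $x=n_2/n_1$, and expected a pure power $x^{7/3}$ next. Commensurate densities are special in one dimension \cite{burovski}, but we know of no prediction of coupling-independent singularities at intermediate $p$ in three dimensions.

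We work at $T=0$, with $\hbar=1$, in the diagrammatic theory of the normal state. Each species has quasiparticles of velocity $v_\sigma$ on a sphere of radius $k_\sigma=(6\pi^2n_\sigma)^{1/3}$ \cite{luttinger}. At large distance and imaginary time their propagator is
\begin{equation}\label{G}
G_\sigma(r,\tau)\simeq\frac{k_\sigma}{4\pi^2r}\sum_{s=\pm}\frac{e^{isk_\sigma r}}{r+isv_\sigma\tau}.
\end{equation}
A diagram made of widely separated collisions therefore carries a phase $\Phi=\sum\pm k_\sigma r_{ij}$, summed over its lines. It can be singular only if $\Phi$ is stationary. Equivalently, the collisions must form a figure in mechanical equilibrium, in which each line pushes or pulls with a force $k_\sigma$. This is the Fermi-surface version of the Landau--Coleman--Norton condition \cite{landau}. Real-space asymptotics were applied to the $p\to0$ problem in Ref.~\cite{miserev}. The results below follow from studying these figures (see Auxiliary Material).

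At small polarization only rings contribute. Summing them for an arbitrary Landau function gives
\begin{multline}\label{small}
\frac{E}{\frac35NE_F}=\xi_N+\frac59\widetilde\chi^{-1}p^2\\
-\frac{10}{243\pi}\frac{m}{m^*}\,p^4\left[\mathcal C\ln\frac1p+\mathcal B(p)+\mathrm{const}\right]+\ldots,
\end{multline}
\begin{multline}\label{C}
\mathcal C=6\int_0^\infty\! q^2dq\;\mathrm{Tr}\Big\{(1-\hat A+iq\cos\theta)^{-4}\\
-(1+iq\cos\theta)^{-4}\Big\}-\pi A_\pi^2 .
\end{multline}
The trace runs over functions on the unit sphere. The operator $\hat A$ has eigenvalue $A_l=F_l^a/(2l+1+F_l^a)$ on harmonics of degree $l$, and $A_\pi=\sum_l(-1)^l(2l+1)A_l$. In any stable liquid $1-\hat A$ is positive, so the inverse exists. If only $F_0^a$ is kept,
\begin{equation}\label{C0}
\mathcal C=\frac{\pi^3}{4}A_0^3+6A_0^4\int_0^{\pi/2}\!\frac{\vartheta^4\,d\vartheta}{\sin^2\!\vartheta\,(1-A_0\vartheta\cot\vartheta)^4}.
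\end{equation}
Thus $\mathcal C$ can have either sign.

The function $\mathcal B$ collects the pair fluctuations, Eq.~(\ref{pp}). To leading order in the running Cooper couplings $u_l(\omega)$,
\begin{equation}\label{B}
\mathcal B=\pi\int_{pE_F}^{E_F}\frac{d\omega}{\omega}\Big[\sum_l(-1)^l(2l+1)u_l(\omega)\Big]^2 .
\end{equation}
For an attractive gas with pairing scale $\Delta$, the expansion applies when $\Delta/E_F\ll p\ll1$. The $p$-dependent part of $\mathcal B$ is then $\pi/\ln(pE_F/\Delta)$.

Our main result concerns intermediate polarizations. Place four collisions at the corners of a square. Let a majority quasiparticle run along the sides, and a minority particle-hole pair of momentum $2k_2$ along each diagonal. This figure is in equilibrium when $k_1=\sqrt2\,k_2$, that is, at
\begin{equation}
p_*=\frac{9-4\sqrt2}{7}\simeq0.478 .
\end{equation}
For $p$ just below $p_*$ it contributes
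\begin{equation}\label{square}
\frac{E_{\rm sing}}{V}=-\frac{16\sqrt2}{135135\,\pi^8}\,
\frac{\Gamma^4k_1^{11/2}\,(\sqrt2k_2-k_1)^{13/2}}{v_1(v_1+\sqrt2v_2)^2},
\end{equation}
and there is no such term above $p_*$. Here $\Gamma$ is the quasiparticle amplitude for a collision that deflects the majority particle by $90^\circ$ and reverses the minority particle.

At weak coupling $\Gamma=4\pi a/m$ and $v_\sigma=k_\sigma/m$. No other diagram through order $a^4$ is singular at $p_*$, so the term cannot cancel identically. At stronger coupling the vertices and velocities are renormalized, but Luttinger's theorem keeps $p_*$ fixed. The differential susceptibility acquires a term in $(p_*-p)^{9/2}$, although no symmetry is broken and no Fermi surface appears or disappears.

The square is not an isolated case. For every prime $n\ge5$ and $1\le j<l<n/2$, a diagram of order $a^n$ is singular at
\begin{equation}\label{dense}
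\frac{k_2}{k_1}=\frac{\sin(\pi j/n)}{\sin(\pi l/n)},
\end{equation}
with exponent $(3n+1)/2$ and nonzero amplitude. The pentagon gives $p=(\sqrt5-1)/2$ and exponent $8$. The ratios (\ref{dense}) are dense in $(0,1)$. To remove one of these singularities, another figure would need the same ratio, the same exponent and the opposite amplitude. Barring such coincidences, which we have not excluded for $n\ge5$, the normal-state energy is analytic on no interval of $p$.

Finally, consider the highly polarized gas, in the regime where the impurities form a liquid of polarons of energy $\mu_p$ and mass $m_p$. With $\eta=d\mu_p/d\mu_1$ we obtain
\begin{multline}\label{large}
\frac{E}{\frac35N_1E_{F1}}=1+\frac53\frac{\mu_p}{E_{F1}}x+\frac{m}{m_p}x^{5/3}+\frac59\eta^2x^2\\
+\frac{2}{63}\,\eta^2\frac{m}{m_p}\,x^{7/3}\ln x+O(x^{7/3}).
\end{multline}
The first line is the result of Ref.~\cite{mora}. The next term involves no new parameter and does not require weak coupling. Moreover, through order $x^{7/3}$ the pressure is that of the majority gas plus an ideal gas of polarons, provided their full dispersion is used.

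We now compare with known results. At second order in $a$, Eqs.~(\ref{small}) and (\ref{large}) give the energy densities
\[
\frac{a^2k_F^3}{12\pi^4m}(k_1-k_2)^4\ln(k_1-k_2),\qquad
\frac{2a^2}{105\pi^4m}k_2^7\ln k_2 .
\]
These are the two logarithms of the closed second-order formula \cite{kanno}. The first also agrees with Ref.~\cite{how}.

At unitarity $\eta=-0.61$ and $m_p=1.20\,m$ \cite{mora}, so the new term of Eq.~(\ref{large}) is $0.010\,x^{7/3}\ln x$. With the Landau parameters of Ref.~\cite{nasc}, a five-point Simpson estimate of Eq.~(\ref{C0}) gives $\mathcal C\approx4.6$, about five times the two-bubble value $\pi A_0^2$. The corresponding term of Eq.~(\ref{small}) is $0.05\,p^4\ln p$, at most about $0.005$ in magnitude. This number is only indicative, because $\Delta\sim E_F$ leaves no asymptotic window at unitarity. Both estimates are consistent with the good quality of the fit (\ref{quad}). The point $p_*$ lies inside the measured normal phase, but the term (\ref{square}) is far below present resolution.

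In conclusion, the equation of state of a polarized Fermi liquid is singular at intermediate polarization as well as at both ends, and quasiparticle parameters fix these singularities. The derivations hold order by order in the quasiparticle interaction. They assume a normal Fermi liquid and do not prove that the unitary gas is one, nor do they revise the measured $\widetilde\chi$. A finite temperature or a Kohn--Luttinger gap \cite{kl} rounds the singularities on the corresponding small scale.

\clearpage
\noindent\textbf{AUXILIARY MATERIAL}\\
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\noindent\textbf{Long-distance expansion}
We write the grand potential per volume $\Omega$ in Luttinger--Ward form, with skeleton diagrams in space and imaginary time. This functional is stationary in the propagators. A small singular term can therefore be evaluated with the regular quasiparticle propagators, and it equals the singular term of $E/V$ at fixed densities. Residues are absorbed in the vertices.

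For $\tau>0$ the quasiparticle pole gives
\[
G_\sigma\simeq\frac{k_\sigma}{2\pi^2r}\int_{k_\sigma}^\infty dk\,\sin(kr)\,e^{-v_\sigma(k-k_\sigma)\tau},
\]
which is Eq.~(\ref{G}). The holes give the same expression for $\tau<0$. A derivative with respect to $k_\sigma$ costs at most a factor $r$, so singularities come only from diagrams of large spatial extent.

Group the vertices into $n$ compact collisions, separated by distances of order $L$ and times of order $L/v_\sigma$. Let $d_j\ge4$ lines end on collision $j$. The relative coordinates give $L^{4(n-1)}$ and each line gives $L^{-2}$. The contribution to $\Omega$ is thus
\begin{equation}\label{count}
\int\frac{dL}{L}\,L^{-4-\sum_j(d_j-4)}\,\big\langle e^{i\Phi}\big\rangle ,
\end{equation}
where the bracket is a weighted average over shapes.

Two other regions must be checked. First, $j\ge2$ four-leg collisions with $d\ge4$ outer lines may be close in space but far apart in time. The volume shrinks by $L^{3(j-1)}$ and each of the $(4j-d)/2$ inner lines gains a factor $L$. The net factor is $L^{3-j-d/2}\le L^{-1}$, so this region is subleading. Second, a collision with $d$ legs may have an intermediate size $\ell$. The same counting gives $\ell^{4-d}$ times an oscillating average, and the integral over $\ln\ell$ converges unless $d=4$ and the phases cancel identically. This exception consists of particle-hole and Cooper chains of small total momentum, which we sum explicitly below.

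The phase $\Phi$ is homogeneous of degree one, so it vanishes at any stationary point. Translations, rotations and dilation then give seven zero modes of the Hessian of a non-collinear figure. Suppose that there are no others and that all $d_j=4$. Near the ratio $k_2/k_1$ at which the figure exists, stationary phase in the $3n-7$ shape variables turns Eq.~(\ref{count}) into
\begin{equation}\label{tail}
\int^\infty dL\,L^{-\nu-1}\cos(\kappa L+\varphi),\qquad \nu=\frac{3n+1}{2},
\end{equation}
where $\kappa$ is proportional to the detuning from that ratio. For half-integer $\nu$ the singular part is
\begin{equation}\label{gamma}
(-\nu-1)!\;\mathrm{Re}\big[e^{i\varphi}(-i\kappa)^\nu\big].
\end{equation}
For integer $\nu$ it is a nonzero combination of $\kappa^\nu\ln|\kappa|$ and $\kappa^\nu\,\mathrm{sgn}\,\kappa$.

\bigskip
\noindent\textbf{Rings at small polarization}
Let $\delta=k_1-k_2\simeq\frac23pk_F$ and $v=k_F/m^*$. Four derivatives with respect to $\delta$ multiply Eq.~(\ref{count}) by $L^4$. If $\Phi$ is not identically zero at $\delta=0$, the shape average decays as a power of $L$ and the integral converges. A logarithm therefore requires all $d_j=4$ and $\sum\pm r_{ij}\equiv0$.

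The distances $r_{ij}$ are linearly independent functions. Hence the lines joining any two collisions must cancel in pairs, and the diagram is a ring of double lines. Particle number and spin are conserved along the ring, so all its pairs are of one type. Only pairs of opposite spin have a phase $e^{\pm i\delta r}$. This leaves the spin-flip ring and the Cooper ring. For $n=2$ their $\delta$-dependent parts are the same diagram, which we count in the Cooper ring.

The vertex of the spin-flip ring is the static Landau amplitude $\hat A$ \cite{maslov}, so that
\begin{equation}
\Omega_{ph}=\int\!\frac{d\omega\,d^3q}{(2\pi)^4}\,\mathrm{Tr}\ln\left[1-\hat A\,\frac{\omega}{\omega+iv(\mathbf q\cdot\mathbf n+\delta)}\right].
\end{equation}
Rescaling $q$ by $\omega/v$ and setting $z=1+iv\delta/\omega$ gives
\begin{gather*}
\Omega_{ph}=\frac{1}{2\pi^3v^3}\,\mathrm{Re}\int_0^\infty\omega^3d\omega\,W(z),\\
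W(z)=\int q^2dq\,\mathrm{Tr}\ln\big[1-\hat A(z+iq\cos\theta)^{-1}\big].
\end{gather*}
In the range $v\delta\ll\omega\ll E_F$, the term of order $\delta^4$ yields
\begin{equation}\label{log}
\frac{v\delta^4}{48\pi^3}\,W''''(1)\ln\frac{k_F}{\delta}.
\end{equation}
Since $\partial_z^4\,\mathrm{Tr}\ln(z+X)=-6\,\mathrm{Tr}(z+X)^{-4}$, the integral in Eq.~(\ref{C}) is $-W''''(1)$.

Its term of first order in $\hat A$ is proportional to $\int_{-\infty}^\infty q(1-iq)^{-4}dq=0$. For the second order, write $(z+i\mathbf q\cdot\mathbf n)^{-1}=\int_0^\infty dr\,e^{-(z+i\mathbf q\cdot\mathbf n)r}$. The $\mathbf q$ integral forces the two directions to be opposite, and the term is
\[
\pi^2A_\pi^2\,\partial_z^4\!\int\!\frac{d^3r\,e^{-2zr}}{(4\pi r^2)^2}\bigg|_{z=1}=\pi A_\pi^2 .
\]
Removing it gives Eq.~(\ref{C}). Dividing Eq.~(\ref{log}) by $k_F^5/10\pi^2m$ gives the prefactor in Eq.~(\ref{small}).

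For a single harmonic put $f=q^{-1}\arctan(q/z)$. The term of order $n$ in $\mathcal C$ is $(A_0^n/n)\,\partial_z^4\int q^2f^ndq$. For $n=3$ the integral is $-(\pi^3/8)\ln z$ plus a constant, which gives $\pi^3A_0^3/4$. For $n\ge4$ it is proportional to $z^{3-n}$, which gives $(n-1)(n-2)(n-3)A_0^n\int q^2f^ndq$ at $z=1$. Summing and setting $q=\tan\vartheta$ yields Eq.~(\ref{C0}).

The Cooper ring is
\begin{equation}\label{pp}
\Omega_{pp}=\!\int\!\frac{d\omega\,d^3q}{(2\pi)^4}\mathrm{Tr}\ln\left[1+\hat u\ln\frac{\Lambda}{|\omega+iv(\mathbf q\cdot\mathbf n+\delta)|}\right],
\end{equation}
where $\hat u$ is the dimensionless pair amplitude at the cutoff $\Lambda$. We define $\mathcal B$ by writing its singular part as $-v\delta^4\mathcal B/48\pi^3$. Factoring out $1+\hat u\ln(\Lambda/\omega)$, which is independent of $\delta$, leaves the rescaled integrand
\[
\mathrm{Tr}\ln\big[1-\hat u(\omega)\ln|z+iq\cos\theta|\big],
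\]
with $u_l(\omega)=u_l/[1+u_l\ln(\Lambda/\omega)]$. Let $u_\pi$ be the sum in Eq.~(\ref{B}). At second order in $\hat u(\omega)$, the $\delta$-dependent part of the analogue of $W$ is
\[
-\frac{\pi^2}{2}u_\pi^2\,\mathrm{Re}\int\frac{d^3r\,e^{-2zr}}{(4\pi r^3)^2}.
\]
Its fourth derivative at $z=1$ is $-\pi u_\pi^2$, which gives Eq.~(\ref{B}). For $s$-wave attraction $u_0(\omega)=-1/\ln(\omega/\Delta)$.

\bigskip
\noindent\textbf{Equilibrium figures through fourth order}
Each bare vertex has two lines of each species. Combine the lines joining two collisions into one net force.

In a collinear figure, the force crossing each gap is an integer combination of $k_1$ and $k_2$, and it must vanish. At an irrational ratio both integers vanish. The figure is then in equilibrium at all ratios, and no detuning $\kappa$ appears. With at most three forces on each collision it cannot buckle either, because a degenerate triangle of forces is rigid.

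In a non-collinear figure of at most four points, some point feels three forces, no two of them parallel. Each of its neighbors then needs three forces as well. The figure thus has four coplanar points, all joined, with no three aligned. At order $a^4$ each point is a bare vertex, with one double line and two single lines.

A double line with one particle of each species has force $k_1\pm k_2$, and balances the forces $k_1$ and $k_2$ only collinearly. A double majority line has force $2k_1$, which two forces $k_2<k_1$ cannot balance. So every double line is a minority pair of force $2k_2$, and it lies along a bisector of the two majority lines.

Reflection in either double line therefore exchanges the other two points, and the figure is a rhombus. If one of its angles is $2\psi$, equilibrium requires $k_2=k_1\cos\psi=k_1\sin\psi$. The square is the only solution.

\bigskip
\noindent\textbf{Amplitude of the square}
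Let $g=4\pi a/m$. Integrating out the majority gives the action $-\mathrm{Tr}\ln(1+gG_1n_2)$. The crossed contraction of its quartic term is
\[
\Omega_\Box=\frac{g^4}{4}\int G_1(12)G_1(23)G_1(34)G_1(41)\,\Pi_2(13)\Pi_2(24),
\]
where $\Pi_\sigma(r,\tau)=-G_\sigma(r,\tau)G_\sigma(r,-\tau)$ and one point is held fixed. We take $s=+$ on the sides and $s=-$ on the diagonals, and add the complex conjugate at the end. For a square of side $r$, the numerical factors and the prefactors of Eq.~(\ref{G}) give
\begin{equation}\label{f1}
\frac{g^4}{4}\,\frac{k_1^4k_2^4}{(4\pi^2)^8\,4r^8}=\frac{g^4k_1^8}{2^{22}\pi^{16}r^8}.
\end{equation}

For the time integrals we use, with $d=\sqrt2r$,
\begin{gather}
\frac1{r+iv_1\tau}=\frac1{v_1}\int_0^\infty d\omega\,e^{-\omega r/v_1-i\omega\tau},\label{freq}\\
\frac1{d^2+v_2^2\tau^2}=\frac1{2dv_2}\int d\epsilon\,e^{-|\epsilon|d/v_2-i\epsilon\tau}.\nonumber
\end{gather}
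If the diagonals carry frequencies $\epsilon$ and $\epsilon'$, the sides carry $\omega_0\pm\epsilon/2\pm\epsilon'/2$. These must be positive, so $\omega_0>(|\epsilon|+|\epsilon'|)/2$. Integrating over $\omega_0$, and then over $\epsilon$ and $\epsilon'$, gives
\begin{multline}\label{f2}
\frac{(2\pi)^3}{v_1^4\,8r^2v_2^2}\;\frac{v_1}{4r}\left(\frac{2}{\sqrt2r/v_2+2r/v_1}\right)^2\\
=\frac{\pi^3}{2r^5v_1(v_1+\sqrt2v_2)^2}.
\end{multline}

For the space integrals, let the diagonals have lengths $d_\pm=2r\cos(\pi/4\pm w)$ and make an angle $\pi/2-\phi$. Let $\mathbf c$ join their midpoints, with $c_z$ normal to both. Near the square the measure is
\begin{equation}\label{f3}
8\pi^2d_+^2d_-^2\,dd_+dd_-\,d\phi\,d^3c=128\pi^2r^5\,dr\,dw\,d\phi\,d^3c .
\end{equation}
The sides have lengths $|\mathbf c\pm\mathbf d_+/2\pm\mathbf d_-/2|$. To second order,
\[
\Phi=\kappa r+k_1\left[\frac{c_x^2+c_y^2+2c_z^2}{r}-\frac{r\phi^2}{2}+2rw^2\right],
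\]
with $\kappa=4(k_1-\sqrt2k_2)$. The five Fresnel integrals give
\begin{equation}\label{f4}
(\pi/k_1)^{5/2}\sqrt{r/2}\;e^{3i\pi/4}.
\end{equation}

Multiplying Eqs.~(\ref{f1}) and (\ref{f2})--(\ref{f4}), and adding the conjugate, we obtain
\[
\Omega_\Box\simeq\frac{2^{-31/2}\pi^{-17/2}g^4k_1^{11/2}}{v_1(v_1+\sqrt2v_2)^2}
\int^\infty\!\!\frac{dr}{r^{15/2}}\cos\Big(\kappa r+\frac{3\pi}4\Big).
\]
In Eq.~(\ref{gamma}) the total phase is $-5\pi/2$ for $\kappa>0$ and $4\pi$ for $\kappa<0$, so the term is one-sided. Using $(-15/2)!=-128\sqrt\pi/135135$ and $4^{13/2}=2^{13}$ gives Eq.~(\ref{square}) with $\Gamma=g$.

At each corner the total momentum is $k_2$, and the direct and exchange transfers are $2k_2$ and $k_2$. None is small, so the compact subdiagrams converge and replace $g$ by $\Gamma$. We have not classified the figures with five or more collisions. Any contribution they make at $p_*$ starts at order $a^5$.

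\bigskip
\noindent\textbf{Star polygons}
Place $n$ vertices at the angles $\theta_b=2\pi b/n$ on a circle of radius $R$, with $n$ prime. Let the majority loop advance by $j$ steps with $s=+$, and the minority loop by $l$ steps with $s=-$. Each loop visits every vertex. With $\alpha=\pi j/n$ and $\beta=\pi l/n$,
\[
\Phi=2nR\,(k_1\sin\alpha-k_2\sin\beta).
\]
By symmetry the forces are radial, so the figure is in equilibrium exactly when Eq.~(\ref{dense}) holds.

Displace the vertices by $e^{it\theta_b}$ times a vector with radial, tangential and normal components $(h_r,h_\theta,h_z)$, where $t$ is an integer modulo $n$. Set $h_\pm=(h_r\pm ih_\theta)/2$. The second variation of a chord is its squared transverse relative displacement divided by twice its length. The Hessian in mode $t$ is therefore proportional to $Q_t(\alpha)-Q_t(\beta)$, where
\begin{multline*}
Q_t(\alpha)\sin^2\alpha=|h_z|^2\sin^2t\alpha\\
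+\big|h_+\sin(t+1)\alpha+h_-\sin(t-1)\alpha\big|^2 .
\end{multline*}
There are three zero modes for $t=0$ and two each for $t=\pm1$. These are the seven trivial ones. Any other zero mode requires one of
\begin{gather*}
|\sin t\alpha\,\sin\beta|=|\sin t\beta\,\sin\alpha|,\\
\sin(t+1)\alpha\,\sin(t-1)\beta=\sin(t-1)\alpha\,\sin(t+1)\beta .
\end{gather*}

For prime $n$, the cyclotomic units $\sin(\pi b/n)/\sin(\pi/n)$ with $1<b<n/2$ are multiplicatively independent \cite{washington}. The factors on the two sides must therefore agree in pairs, up to sign. Since $j\not\equiv\pm l$, the first equation forces $t\equiv\pm1$ and the second forces $t\equiv0$. The Hessian thus has rank $3n-7$, and Eq.~(\ref{tail}) applies.

To see that the amplitude is nonzero, represent each line by Eq.~(\ref{freq}) or its conjugate. The time integrals impose frequency conservation and leave a positive, exponentially decaying integrand on a cone of frequencies. This cone has nonempty interior, because it contains constant circulations around both loops. The two relative orientations of the loops have the same phase and the same sign, so they add.

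\bigskip
\noindent\textbf{Dilute polarons}
Fix $\mu_1$ and let $k_2\to0$. The polarons vary over distances $r\sim1/k_2$ and have frequencies of order $k_2^2$.

A majority loop whose frequencies all have one sign carries a phase equal to $k_1$ times its perimeter. This phase is never stationary, so such a loop acts on the polarons as a local vertex. In any other loop the frequency is bounded by the transferred frequencies, and the relevant times are $\tau\sim r^2$. Polaron lines then scale as $r^{-3}$, and so do majority lines, by Eq.~(\ref{G}). Each relative coordinate gives $r^5$. A diagram with $n$ collisions is therefore at most of order $r^{5(n-1)-6n}=k_2^{5+n}$.

The local polaron-polaron vertex needs two gradients by antisymmetry, so it first contributes at order $k_2^8$. Through order $k_2^7$ there remain an analytic polaron dispersion and the diagram $-\frac12\gamma^2\int\Pi_1\Pi_2$.

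The amplitude $\gamma$ is the energy shift of a polaron at rest per unit majority density \cite{bruun}. Hence $\gamma=\eta/\mathcal N$, with $\mathcal N=mk_1/2\pi^2$. The nonlocal part of $\Pi_1$ is $-\pi\mathcal N|\omega|/2v_1q$, and
\[
\Pi_2=\int_{k<k_2}\frac{d^3k}{(2\pi)^3}\frac{2D}{\omega^2+D^2},\qquad D=\frac{q^2+2\mathbf k\cdot\mathbf q}{2m_p}.
\]
This expression is linear in the occupation numbers, because the Pauli-blocking term is odd under exchange of the two states. The diagram is therefore a sum over occupied states of the real part of the single-polaron shift,
\[
\delta\varepsilon(k)=\frac{\gamma^2\mathcal N}{2v_1}\int\frac{d^3q}{(2\pi)^3\,q}\,D\ln\frac{v_1q}{|D|},
\]
up to analytic terms. This establishes the ideal-gas form of the pressure through order $k_2^7$.

For $k\ll q\ll k_1$, the angular average of $-D\ln D$ contains the term $-2k^4/15m_pq^2$. Since $\gamma^2\mathcal N/v_1=2\pi^2\eta^2/k_1^2$, the dispersion is
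\begin{equation}
\mathrm{Re}\,\varepsilon(k)=\mu_p+\frac{k^2}{2m_p}+\frac{\eta^2k^4}{15m_pk_1^2}\ln\frac{k}{k_1}+O(k^4).
\end{equation}
The mean of $k^4$ over the polaron sea is $3k_2^4/7$, and $\ln(k_2/k_1)=\frac13\ln x$. Passing from fixed $\mu_1$ to fixed $n_1$ adds $\eta^2n_2^2/2\mathcal N+O(k_2^8)$ to the energy density. Dividing by $3n_1k_1^2/10m$ gives Eq.~(\ref{large}).

\end{document}
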